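# An elementary proof of optimal enhanced dissipation for contact Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao and Zworski proved that advection–diffusion along a contact Anosov flow relaxes in $L^2$ like $\nu^{-K}e^{-\beta t}$, for every $\beta$ below both the mixing rate and half the minimal growth rate of the unstable Jacobian. Their proof rests on the stochastic stability of Pollicott–Ruelle resonances and on resolvent estimates for normally hyperbolic trapping. We prove the same theorem, with the same range of $\beta$, from energy estimates, Darboux's theorem and elementary Fourier analysis.

## 1. Introduction

Let $M$ be a closed manifold of dimension $2d+1$ with a smooth contact form $\alpha$. Assume that the flow $\varphi^t$ of the Reeb field $X$ is Anosov, with stable and unstable bundles $E_s,E_u$. Let $m$ be the contact volume, normalized to mass one. Unmarked norms and inner products of functions on $M$ are those of $L^2(m)$. Put
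$$U_tf=f\circ\varphi^{-t},\qquad Qf=f-\int f\,dm .$$

The theorem involves two exponents. The first is any mixing rate $\beta_1>0$: for some integer $s\ge1$,
$$|\langle QU_tf,g\rangle|\le Ce^{-\beta_1t}\|f\|_{H^s}\|g\|_{H^s},\qquad t\ge0. \tag{1}$$
Such a rate exists by Liverani [Li], following Dolgopyat [Do]. The second is the largest $\gamma_0$ such that, for every $\gamma<\gamma_0$,
$$\big|\det d\varphi^{-t}|_{E_u(x)}\big|\le C_\gamma e^{-\gamma t},\qquad t\ge0,\ x\in M. \tag{2}$$

**Theorem** (Tao–Zworski [TZ]). *Let $\Delta\le0$ be the Laplacian of any Riemannian metric on $M$, and let $0<\beta<\min\{\beta_1,\gamma_0/2\}$. There are $C,K,\nu_0>0$ such that, for $0<\nu<\nu_0$, every solution of $\partial_tu+Xu=\nu\Delta u$ with $u(0)\in L^2$ satisfies*
$$\|u(t)-\underline u\|\le C\nu^{-K}e^{-\beta t}\|u(0)\|,\qquad t\ge0. \tag{3}$$

Here $\underline u$ is the conserved average of $u$. It equals $\int u(0)\,dm$ when the Riemannian volume is proportional to $m$. For other metrics $\int u(t)\,dm$ need not be constant, and the conserved average is the one for the stationary measure of the diffusion. We prove (3) for every metric, both for the conserved average and with $\int u(t)\,dm$ in its place.

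### Previous results

Comparing viscous and inviscid solutions, a method going back to [CKRZ], gives dissipation in time $O(\log^2(1/\nu))$ for exponentially mixing flows [CDE, FI]. The optimal time $O(\log(1/\nu))$ is known for certain random flows [BBP] and for a Lipschitz flow on the torus [ELM]. The recent abstract criterion of [ACF] requires a negative Sobolev norm to contract in expectation, which does not hold for a deterministic flow.

To our knowledge, [TZ] gives the only proof of (3). It deduces (3) by semiclassical estimates and a contour deformation from both main theorems of Dyatlov–Zworski [DZ]. Those theorems use the anisotropic Sobolev spaces of Faure–Sjöstrand [FS], radial propagation estimates, resolvent gluing, and the theorem of Nonnenmacher–Zworski on normally hyperbolic trapping [NZ2]. Dyatlov's short proof of such a spectral gap [Dy] needs regularity of the stable and unstable manifolds that is not available for general contact Anosov flows.

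### What is new

We give a complete proof that uses none of these results. It has no resolvents, escape functions, anisotropic spaces or pseudodifferential calculus. The estimate (1) enters once, as the definition of $\beta_1$. The high-frequency rate $\gamma_0/2$ and its stability under diffusion are proved here. We do not recover the convergence of eigenvalues to resonances proved in [DZ], which the theorem does not need.

The simplification comes from using the factor $\nu^{-K}$ from the start. It allows us to waste a time $O(\log(1/\nu))$, to ignore errors smaller than every power of $\nu$, and to treat each frequency $\tau$ in the flow direction separately. Two steps then remain.

1. Diffusion removes all frequencies above $1/\nu$. By a discrete maximum principle, a wave packet that stays below this frequency must stay close to the covector $\tau\alpha$, except during an initial and a final time $O(\log(1/\nu))$. This replaces the escape functions (Section 3).
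2. Near $\tau\alpha$, decay follows from (1) if $\tau$ is small, and from an $L^1$–$L^\infty$ estimate in a Darboux chart if $\tau$ is large (Section 4).

Several ideas are borrowed. The phase-space picture with trapped set $\mathbb R\alpha$ is from [FS]. Wave packets of width $|\tau|^{-1/2}$, and the gain of the square root of the unstable Jacobian, are due to Tsujii [Ts]; see also [FT, NZ2]. Working over logarithmic times with a dispersive estimate is familiar from [An, NZ1]. The argument for small $\tau$ is the comparison method of [CKRZ].

## 2. Preliminaries

Throughout, $\nu$ is small, and constants are independent of $\nu$, of time, and of the frequency $\tau$. We write $O(\nu^\infty)$ for a quantity that is $O(\nu^k)$ for every $k$. We use freely that the derivatives of $\varphi^{\pm t}$ of any fixed order are $O(e^{Ct})$. Fix
$$\beta<b<b'<\min\{\beta_1,\gamma_0/2\}.$$

**Hyperbolicity.** The flow preserves $\alpha$ and $d\alpha$, so both forms vanish on $E_u$ and on $E_s$. Hence $\ker\alpha=E_u\oplus E_s$, and both summands are Lagrangian. Call vectors in $\ker\alpha$ *horizontal*. Fix finitely many smooth horizontal fields $Y_i$ ($i\ge1$) and smooth one-forms $\theta_i$ such that $v=\sum\theta_i(v)Y_i$ for every horizontal $v$. For a covector $\xi$ put
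$$n(\xi)=\max_i|\xi(Y_i)|,\qquad n_\pm(\xi)=\max_i|\xi(\varphi_*^{\pm t_0}Y_i)|.$$
A unit unstable vector is a combination of the $\varphi^{t_0}_*Y_i$ with coefficients exponentially small in $t_0$. The same holds for a unit stable vector and the $\varphi_*^{-t_0}Y_i$. So we can fix $t_0>0$ such that
$$4n\le\max(n_+,n_-). \tag{4}$$

**Charts.** Every $x\in M$ is the origin of coordinates $y=(p,q,z)\in\mathbb R^d\times\mathbb R^d\times\mathbb R$ in which
$$\alpha=dz-p\cdot dq,\qquad X=\partial_z,\qquad E_u(x)=\operatorname{span}(\partial_{p_1},\dots,\partial_{p_d}),$$
and $m$ is a fixed multiple of Lebesgue measure. These charts have uniform size and uniformly bounded derivatives.

To construct them, take finitely many Darboux charts with $\alpha=dz+\frac12(q\cdot dp-p\cdot dq)$. This form is preserved by Heisenberg translations and by $U(d)$, which is transitive on Lagrangian subspaces. A compact family of these maps therefore puts $x$ and $E_u(x)$ in position. Then replace $z$ by $z+\frac12p\cdot q$. No regularity in $x$ is needed.

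**Partitions.** For small $r$, a *partition at scale $r$* consists of balls $O_j=B(x_j,r)$ with bounded overlap and real functions $\chi_j\in C_c^\infty(O_j)$ with $\sum\chi_j^2=1$ and $|\partial^k\chi_j|\le C_kr^{-k}$. It is obtained by normalizing bump functions around a maximal $r/2$-separated set. On $O_j$ we always use the chart centered at $x_j$.

**Leibniz's rule.** For $\sigma\ge1$, call a function *$\sigma$-tame* if its derivatives of order $k$ are $O(\sigma^k)$, for all $k\ge0$ up to the order in use. Let $D_i$ be uniformly smooth vector fields, possibly plus constants, and write $D^I=D_{i_1}\cdots D_{i_k}$ for a word $I$. Suppose that $\chi$ is tame and each $L_r$ has the form $\sum c_iD_i+\sigma c$, with $c_i,c$ tame on $\operatorname{supp}\chi$. Then, pointwise,
$$|L_1\cdots L_k(\chi w)|\le C\sum_{|I|\le k}\sigma^{k-|I|}|D^Iw|. \tag{5}$$

**Energy estimates.** Put
$$P=X-\nu\Delta,\qquad S_t=Qe^{-tP},\qquad B_t=U_{-t}S_t .$$
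Since $e^{-tP}1=1$, we have $S_{t+t'}=S_tS_{t'}$. Our goal is to bound $\|S_t\|$. Write $\operatorname{ad}_VB=[V,B]$.

**Lemma 1.** *For $t\ge0$:*

(a) $\|S_t\|\le\|e^{-tP}\|\le e^{C\nu t}$.

(b) $\|S_tf-QU_tf\|\le C\nu^{1/2}e^{C_0t}\|f\|_{H^1}$ *for some constant $C_0$.*

(c) $\|\operatorname{ad}_{V_1}\cdots\operatorname{ad}_{V_k}B_t\|\le Ce^{Ct}$ *for any fixed smooth vector fields $V_1,\dots,V_k$.*

(d) *$S_{t_0}$ and $S_{t_0}^*$ map $L^2$ to $H^k$ with norm at most $C_k\nu^{-k/2}$.*

*Proof.* Suppose $(\partial_t+P)w=\nu F$. Pair the equation with $w$. Since $X$ is skew-adjoint and $\Delta$ is elliptic, Gronwall's inequality gives
$$\mathcal E_t(w):=\|w(t)\|^2+c\nu\int_0^t\|w\|_{H^1}^2\le e^{C\nu t}\Big(\|w(0)\|^2+C\nu\int_0^t\|F\|_{H^{-1}}^2\Big). \tag{6}$$
Taking $F=0$ gives (a). Taking $w=e^{-tP}f-U_tf$ and $F=\Delta U_tf$ gives (b).

For (c), write $B_t=Q\tilde B_t$ with $\tilde B_t=U_{-t}e^{-tP}$. Since $I-Q$ has a smooth kernel, it suffices to treat $\tilde B_t$. It satisfies $\partial_t\tilde B_t=\nu\Delta_t\tilde B_t$, where $\Delta_t=U_{-t}\Delta U_t$. For $I\subset\{1,\dots,k\}$, let $\operatorname{ad}^I$ be the corresponding ordered product of commutators, and put $w_I=U_t(\operatorname{ad}^I\tilde B_t)f$ with $f$ smooth. Then $w_I(0)=0$ for $I\ne\emptyset$, and
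$$(\partial_t+P)w_I=\nu\sum_{J\subsetneq I}U_t(\operatorname{ad}^{I\setminus J}\Delta_t)U_{-t}\,w_J .$$
The operators on the right are differential operators of order two whose coefficients are $O(e^{Ct})$ in $C^1$. They map $H^1$ to $H^{-1}$ with norm $O(e^{Ct})$. By (6) and induction on $|I|$, we get $\mathcal E_t(w_I)\le Ce^{Ct}\|f\|^2$. This proves (c).

For (d), let $w=e^{-tP}f$ or $w=e^{-tP^*}f$. The energy estimate in $H^k$ reads
$$\tfrac{d}{dt}\|w\|_{H^k}^2+c\nu\|w\|_{H^{k+1}}^2\le C\|w\|_{H^k}^2 .$$
Using it for $k$ and $k+1$ gives $\nu(t-t')\|w(t)\|^2_{H^{k+1}}\le C\|w(t')\|^2_{H^k}$ for $0\le t'<t\le t_0$. Apply this on consecutive subintervals of $[0,t_0]$. ∎

## 3. Localization near the trapped set

Let $\delta,\varepsilon\in(0,1/8)$. They are arbitrary in this section and will be fixed in Proposition 6. Fix an integer $\tau$ with $|\tau|\le1/\nu$, and put
$$\lambda=\max(|\tau|,\nu^{-\varepsilon}),\qquad R=\lambda^{1/2+2\delta}.$$
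Thus $\nu^{-\varepsilon}\le\lambda\le1/\nu$ and $R\le\lambda$. Let $\Pi_\tau$ be the spectral projection of the self-adjoint operator $-iX$ onto $[\tau,\tau+1)$.

Take a partition $(\chi_j)$ at scale $\lambda^{-1/2}$. Let $\Omega=\bigsqcup_jT^*_{x_j}M$, and identify each fiber with $\mathbb R^{2d+1}$ by its chart. For $\xi\in T_{x_j}^*M$ define
$$e_\xi(y)=\chi_j(y)e^{i\xi\cdot y},\qquad Wf(\xi)=\langle f,e_\xi\rangle .$$
By Plancherel's theorem, $W:L^2(M)\to L^2(\Omega)$ is an isometry when $\Omega$ carries a suitable fixed multiple of Lebesgue measure. The operator
$$A=WS_{t_0}W^*$$
has kernel $A(\eta,\xi)=\langle S_{t_0}e_\xi,e_\eta\rangle$, and $A^k=WS_{kt_0}W^*$ for $k\ge1$. We use two subsets of $\Omega$:
$$\Omega_\tau=\{|\xi(X)-\tau|\le\lambda^{1/2+\delta}\},\qquad \Gamma=\{|\xi(X)-\tau|\le R,\ n(\xi)\le R\}.$$

Let $V$ range over the fields $X$, $Y_i$ and $\varphi_*^{-t_0}Y_i$, and put $V'=\varphi_*^{t_0}V$. Write $\xi\to\eta$ if $|\xi|,|\eta|\le1/\nu$ and, for each such $V$,
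$$|\eta(V')-\xi(V)|\le\lambda^\delta\sigma_V,\qquad \sigma_V=\begin{cases}\lambda^{1/2},&V=X,\\ \lambda^{1/2}+\lambda^{-1/2}(|\xi|+|\eta|),&\text{otherwise.}\end{cases} \tag{7}$$
Let $A_0$ be the operator whose kernel is $A(\eta,\xi)$ when $\xi\to\eta$, and zero otherwise.

**Lemma 2.** $\|A-A_0\|=O(\nu^\infty)$ *and* $\|A_01_{\Omega\setminus\Omega_\tau}W\Pi_\tau\|=O(\nu^\infty)$.

*Proof.* By Plancherel's theorem and bounded overlap,
$$\|1_{|\xi|>1/\nu}Wf\|\le C\nu^k\sum_{l\le k}\lambda^{(k-l)/2}\|f\|_{H^l}.$$
By Lemma 1(d), cutting $A$ off to $|\xi|,|\eta|\le1/\nu$ therefore changes it by $O(\nu^{k/2})$ for every $k$. The remaining region has measure bounded by a power of $1/\nu$. So it suffices to show that $A(\eta,\xi)=O(\nu^\infty)$ when (7) fails for some $V$.

Put $L=V-i\xi(V)$ and $L'=V-i\eta(V')$, where $\xi(V)$ and $\eta(V')$ are constants. Every operator $B$ satisfies
$$i\big(\eta(V')-\xi(V)\big)B=[V,B]+BL-L'B. \tag{8}$$
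In the chart of $e_\xi$ we have
$$e^{-i\xi\cdot y}Le^{i\xi\cdot y}=V+i\xi\cdot\big(V(y)-V(0)\big).$$
The last term vanishes if $V=X$. Otherwise it is $O(\sigma_V)$ on the support of $e_\xi$, and its derivatives are $O(|\xi|)=O(\sigma_V^2)$. Hence (5) gives $\|L^ke_\xi\|\le C_k\sigma_V^k$. Since $L'^*=-L'-\operatorname{div}V$, the same argument for $V'$ and $e_\eta$ gives $\|(L'^*)^kU_{-t_0}e_\eta\|\le C_k\sigma_V^k$.

Now $A(\eta,\xi)=\langle B_{t_0}e_\xi,U_{-t_0}e_\eta\rangle$. Iterating (8) $k$ times produces terms $L'^{k_1}(\operatorname{ad}_V^{k_2}B_{t_0})L^{k_3}$ with $k_1+k_2+k_3=k$. By Lemma 1(c),
$$|\eta(V')-\xi(V)|^k\,|A(\eta,\xi)|\le C_k\sigma_V^k .$$
If (7) fails, then $|A(\eta,\xi)|\le C_k\lambda^{-k\delta}\le C_k\nu^{k\delta\varepsilon}$. This proves the first claim.

For the second, $\|(X-i\tau)^k\Pi_\tau\|\le1$. The same argument with $B=I$ and $V=X$ gives
$$|\xi(X)-\tau|^k\,|W\Pi_\tau f(\xi)|\le C_k\lambda^{k/2}\|f\|.$$
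So $W\Pi_\tau f=O(\nu^\infty)\|f\|$ pointwise outside $\Omega_\tau$. This suffices, because $A_0$ only involves $|\xi|\le1/\nu$. ∎

**Lemma 3.** *Let $N_0=\lceil\log_2(1/\nu)\rceil$ and $2N_0\le N\le\log^2(1/\nu)$. If $\xi_0\to\xi_1\to\dots\to\xi_N$ and $\xi_0\in\Omega_\tau$, then $\xi_k\in\Gamma$ for $N_0\le k\le N-N_0$.*

*Proof.* By (7) with $V=X$, for all $k$,
$$|\xi_k(X)-\tau|\le(N+1)\lambda^{1/2+\delta}\le R .$$
In particular $|\xi_k|\le C(\lambda+n_k)$, where $n_k=n(\xi_k)$.

For $0<k<N$ put $\bar n_k=\max(n_{k-1},n_k,n_{k+1})$. By (7), $n_+(\xi_k)$ differs from $n_{k-1}$, and $n_-(\xi_k)$ from $n_{k+1}$, by at most
$$C\lambda^{1/2+\delta}+C\lambda^{\delta-1/2}\bar n_k\le R+\bar n_k .$$
So (4) gives $4n_k\le2\bar n_k+R$. The numbers $\mu_l=\max_{l\le k\le N-l}n_k$ therefore satisfy
$$\mu_{l+1}\le\tfrac12\mu_l+\tfrac14R .$$
Since $\mu_0\le C/\nu$, we get $\mu_{N_0}\le C+R/2\le R$. ∎

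## 4. Decay near the trapped set

Put $D_0=X-i\tau$ and $D_i=Y_i$ for $i\ge1$, and define
$$\|f\|_{(k)}=\sum_{|I|\le k}R^{-|I|}\|D^If\| .$$

**Lemma 4.** $\|W^*1_\Gamma F\|_{(k)}\le C_k\|F\|_{L^2(\Omega)}$.

*Proof.* At $x_j$ we have $\alpha=dz$, so $|\xi-\tau\,dz|\le CR$ on $\Gamma$. Hence
$$W^*1_\Gamma F=\sum_je^{i\tau z}\chi_jw_j,$$
where $w_j$ has Fourier support in the ball of radius $CR$ about $0$, and $\sum\|w_j\|_{L^2}^2\le C\|F\|^2$. Each derivative of $w_j$ costs a factor $CR$ in $L^2$.

Conjugation by $e^{i\tau z}$ turns $D_0$ into $\partial_z$, and $Y_i$ into $Y_i+i\tau\,p\cdot dq(Y_i)$. The last term is $O(\lambda^{1/2})=O(R)$ on $O_j$, and its derivatives are $O(\lambda)=O(R^2)$. Apply (5) with $\sigma=R$ and the coordinate derivatives, and sum using bounded overlap. ∎

The next lemma is the source of the exponent $\gamma_0/2$.

**Lemma 5.** *There is $\kappa\in(0,1/(4b)]$, independent of $\delta$ and $\varepsilon$, with the following property. If $|\tau|=\lambda$ and $0\le T\le\kappa\log\lambda$, then for smooth $f,g$,*
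$$|\langle S_Tf,g\rangle|\le C\Big(\big(R^2/\lambda\big)^{d/2}e^{-b'T}+R/\lambda\Big)\|f\|_{(d)}\|g\|_{(d)} .$$

*Proof.* Finitely many factors $e^{CT}$ occur below, with exponents independent of $\delta$ and $\varepsilon$. Choose $\kappa\le1/(4b)$ so small that each is at most $\lambda^{1/4}$.

*Step 1: removing the diffusion.* We have $D^IB_T=\sum_{J\subset I}(\operatorname{ad}^JB_T)D^{I\setminus J}$, and $\operatorname{ad}_{D_0}=\operatorname{ad}_X$. By Lemma 1(a) and (c),
$$\|B_Tf\|_{(d)}\le C(1+e^{CT}/R)\|f\|_{(d)}\le C\|f\|_{(d)} .$$
Since $S_T=U_TB_T$, it suffices to prove the estimate with $U_T$ in place of $S_T$.

*Step 2: localization.* Take a new partition $(\psi_j)$ at the larger scale $\lambda^{-1/4}$, with balls $O_j$ and centers $x_j$. Then $\langle U_Tf,g\rangle=\sum_j\langle\psi_jU_Tf,\psi_jg\rangle$. Put
$$F_j=\sum_{|I|\le d}R^{-|I|}\|D^If\|_{L^2(\varphi^{-T}O_j)},\qquad G_j=\sum_{|I|\le d}R^{-|I|}\|D^Ig\|_{L^2(O_j)} .$$
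Bounded overlap gives $\sum F_jG_j\le C\|f\|_{(d)}\|g\|_{(d)}$. So we fix $j$, put $v=\psi_jU_Tf$ and $w=\psi_jg$, and bound $\langle v,w\rangle$ in terms of $F_jG_j$.

Push an orthonormal basis of $E_u(\varphi^{-T}x_j)$ forward by $d\varphi^T$. In the chart at $x_j$ the resulting vectors are $a_i\cdot\partial_p$ with $a_i\in\mathbb R^d$. By (2),
$$\mathcal J:=|\det(a_1,\dots,a_d)|\ge ce^{2b'T}.$$
On the chart, define the horizontal fields
$$V_i=a_i\cdot\partial_p,\qquad Z_i=\partial_{q_i}+p_i\partial_z .$$
We claim that, for $|I|\le d$,
$$\|V^Iv\|\le CR^{|I|}F_j,\qquad \|Z^Iw\|\le CR^{|I|}G_j,\qquad \|D_0w\|\le CRG_j. \tag{9}$$

The last two bounds follow directly from (5). For the first, pull back by $\varphi^T$. The field $\varphi_*^{-T}V_i$ is horizontal, so it equals $\sum_kc_{ik}Y_k$ with $c_{ik}=\theta_k(\varphi_*^{-T}V_i)$. By the choice of $a_i$, the function $c_{ik}\circ\varphi^{-T}$ is $O(1)$ at $x_j$. Its gradient is $O(e^{CT})=O(\lambda^{1/4})$, so it is $O(1)$ on all of $O_j$.

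For $1\le l\le d$, the derivatives of order $l$ of $c_{ik}$ and of $\psi_j\circ\varphi^T$ are $O(e^{CT}\lambda^{l/4})=O(R^l)$. These functions are therefore $R$-tame on $\varphi^{-T}O_j$. Applying (5) to $v\circ\varphi^T=(\psi_j\circ\varphi^T)f$ proves (9).

*Step 3: the uncertainty principle.* Take the Fourier transform in $(q,z)$ only, with dual variables $(\omega,\zeta)$. Then $V_i$ is unchanged, $Z_i$ becomes multiplication by $i(\omega_i+\zeta p_i)$, and $D_0$ becomes multiplication by $i(\zeta-\tau)$. The region $|\zeta|<\lambda/2$ contributes to $|\langle v,w\rangle|$ at most
$$C\lambda^{-1}\|v\|\,\|D_0w\|\le C(R/\lambda)F_jG_j .$$

Now fix $(\omega,\zeta)$ with $|\zeta|\ge\lambda/2$, and view $\hat v$ and $\hat w$ as functions of $p\in\mathbb R^d$. Cauchy–Schwarz with the weight $(1+|\omega+\zeta p|/R)^d$ gives
$$\|\hat w\|_{L^1_p}\le C(R/\lambda)^{d/2}\sum_{|I|\le d}R^{-|I|}\|\widehat{Z^Iw}\|_{L^2_p}.$$
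The embedding $H^d(\mathbb R^d)\subset L^\infty$, applied in the variables $r_i$ defined by $p=R^{-1}\sum r_ia_i$, gives
$$\|\hat v\|_{L^\infty_p}\le CR^{d/2}\mathcal J^{-1/2}\sum_{|I|\le d}R^{-|I|}\|\widehat{V^Iv}\|_{L^2_p}.$$
Multiply these bounds and integrate in $(\omega,\zeta)$. By Cauchy–Schwarz, Plancherel and (9), the region $|\zeta|\ge\lambda/2$ contributes at most $C(R^2/\lambda)^{d/2}e^{-b'T}F_jG_j$. Summing over $j$ finishes the proof. ∎

**Proposition 6.** *One can fix $\delta$ and $\varepsilon$ so that the following holds for small $\nu$. For every integer $\tau$ with $|\tau|\le1/\nu$, there is an integer multiple $T$ of $t_0$ with $0<T\le C\log(1/\nu)$ and*
$$\|1_\Gamma WS_TW^*1_\Gamma\|\le e^{-bT}.$$

*Proof.* By Lemma 4, it suffices to show that $e^{bT}|\langle S_Tf,g\rangle|\to0$ as $\nu\to0$, uniformly in $\tau$ and in $f,g$ with $\|f\|_{(k)},\|g\|_{(k)}\le1$, where $k=\max(d,s)$.

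*Case $|\tau|\ge\nu^{-\varepsilon}$.* Here $\lambda=|\tau|$. Let $T$ be the largest multiple of $t_0$ not exceeding $\kappa\log\lambda$. Lemma 5 gives
$$e^{bT}|\langle S_Tf,g\rangle|\le C\lambda^{2d\delta-(b'-b)\kappa}+C\lambda^{2\delta-1/4}.$$
Fix $\delta$ so small that both exponents are negative.

*Case $|\tau|<\nu^{-\varepsilon}$.* Here $\lambda=\nu^{-\varepsilon}$. Since $X$ and the $Y_i$ span $TM$, and $|\tau|,R\le\lambda$, we have $\|f\|_{H^l},\|g\|_{H^l}\le C\lambda^l$ for $l\le s$. Fix $\kappa'>2s/(\beta_1-b)$, and let $T$ be the largest multiple of $t_0$ not exceeding $\kappa'\log\lambda$. By (1) and Lemma 1(b),
$$e^{bT}|\langle S_Tf,g\rangle|\le C\lambda^{2s-(\beta_1-b)\kappa'}+C\nu^{1/2}\lambda^{1+(C_0+b)\kappa'} .$$
Fix $\varepsilon$ so small that $\varepsilon\big(1+(C_0+b)\kappa'\big)<1/2$.

In both cases the right side is bounded by a constant times a positive power of $\nu$. ∎

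## 5. Proof of the theorem

Let $2N_0\le N\le\log^2(1/\nu)$ and $t_*=Nt_0$. By Lemmas 1(a) and 2, both $A$ and $A_0$ have norm at most $1+C\nu$. So a product of $N$ such factors and any cutoffs has norm at most $2$, and exchanging $A$ with $A_0$ in it costs $O(\nu^\infty)$.

**One frequency.** For an integer $\tau$ with $|\tau|\le1/\nu$, Lemma 2 gives
$$\|S_{t_*}\Pi_\tau\|=\|A^NW\Pi_\tau\|\le\|A_0^N1_{\Omega_\tau}\|+O(\nu^\infty).$$
Take $T=lt_0$ from Proposition 6, and let $j=\lfloor(N-2N_0)/l\rfloor$. The kernel of $A_0^N1_{\Omega_\tau}$ is an integral over the chains of Lemma 3. Hence we have the exact identity
$$A_0^N1_{\Omega_\tau}=A_0^{N-N_0-jl}\,\big(1_\Gamma A_0^l1_\Gamma\big)^j\,A_0^{N_0}1_{\Omega_\tau}.$$
Replace $A_0$ by $A$ on the right and apply Proposition 6. Since $jT\ge t_*-2N_0t_0-T\ge t_*-C\log(1/\nu)$, we obtain
$$\|S_{t_*}\Pi_\tau\|\le2e^{-bjT}+O(\nu^\infty)\le2\nu^{-K_0}e^{-bt_*}+O(\nu^\infty),$$
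where $K_0$ is independent of $N$ and $\tau$.

**All frequencies.** Let $\Pi'=I-\sum_{|\tau|\le1/\nu}\Pi_\tau$. By Lemma 1(d), for every $k$,
$$\|S_{t_0}\Pi'\|=\|\Pi'S_{t_0}^*\|\le(2\nu)^k\|X^kS_{t_0}^*\|=O(\nu^{k/2}).$$
Summing over the $O(1/\nu)$ values of $\tau$ therefore gives
$$\|S_{t_*}\|\le C\nu^{-K_0-1}e^{-bt_*}+O(\nu^\infty). \tag{10}$$

**All times.** Fix $\Lambda\ge3t_0$ with $(b-\beta)\Lambda>K_0+1$, and take $N=\lceil\Lambda t_0^{-1}\log(1/\nu)\rceil$. For small $\nu$ this $N$ is in the allowed range, and (10) gives $\|S_{t_*}\|\le e^{-\beta t_*}$. Write any $t\ge0$ as $kt_*+r$ with $0\le r<t_*$. The semigroup property and Lemma 1(a) give
$$\|S_t\|\le2e^{-\beta kt_*}\le2e^{\beta t_*}e^{-\beta t}\le C\nu^{-\beta\Lambda}e^{-\beta t}.$$
Since $S_tu(0)=u(t)-\int u(t)\,dm$, this is (3) for the contact average of $u(t)$, with $K=\beta\Lambda$. If that average is conserved, we are done.

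**The average for a general metric.** Since $e^{-rP}1=1$, for $0\le r\le1$ we have
$$\|u(t+r)-u(t)\|=\|(e^{-rP}-I)Qu(t)\|\le C\nu^{-K}e^{-\beta t}\|u(0)\| .$$
Summing a geometric series shows that $u(t)$ converges to a limit $\underline u$ and that (3) holds. The limit is constant because $Qu(t)\to0$. The linear functional $u(0)\mapsto\underline u$ is invariant under the evolution, maps $1$ to $1$, and is positive by the maximum principle. So $\underline u$ is the conserved average of $u$, taken with respect to the stationary probability measure. ∎
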